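\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\newcommand\dfn{\bf}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\apt{{\mathfrak a}}
\newcommand\Bd{{\mathcal B}}
\newcommand\rk{\operatorname{rk}}

\begin{document}
\pagestyle{plain}

\title{Billiards in a Weyl chamber determine the Betti numbers of spaces of Hermitian triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Honeycombs compute the volume of the space of zero-sum Hermitian triples with given spectra, taken up to conjugation. We give a combinatorial model for the Betti numbers of this space when the spectra are generic. The model works for every compact semisimple group and any number of summands, and it allows repeated eigenvalues.

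Each point of the space determines a unique closed billiard path in a Weyl chamber, together with a walk in the Weyl group. The Euler characteristic is the number of such pairs in which the walk pauses as seldom as the rank permits, each counted once and without signs. The construction also proves that all these spaces are rational varieties. It extends to quotients of products of spherical varieties, and so gives a model for every quiver without loops.
\end{abstract}

\tableofcontents

\section{Introduction, and summary of results}

Let $K$ be a compact connected semisimple group of adjoint type, and $G$ its complexification. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Write $r$ for the rank, $N$ for the number of positive roots, and $W$ for the Weyl group. We identify real weights and real cocharacters with one Euclidean space $\apt$, whose closed dominant chamber is $C$.

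For $\lambda_1,\ldots,\lambda_m\in C$, with coadjoint orbits ${\mathcal O}_{\lambda_j}$, we study
$$ M=\big\{(H_1,\ldots,H_m)\ :\ H_j\in{\mathcal O}_{\lambda_j},\ \ H_1+\cdots+H_m=0\big\}\big/K. $$
For $K=PU(n)$ and $m=3$ this is the space of zero-sum Hermitian triples.

Call the weights {\dfn generic} if no sum $w_1\lambda_1+\cdots+w_m\lambda_m$, with $w_j\in W$, lies in a proper subspace of $\apt$ spanned by roots. The individual $\lambda_j$ may lie on walls of $C$. Generic weights can be moved slightly within their faces of $C$, and rescaled, without changing $M$. We therefore take them to be characters of $T$. By the Kirwan/Kempf--Ness theorem \cite{MFK}, $M$ is then the projective variety
$$ (G/P_1\times\cdots\times G/P_m)/\!/G, $$
where $G/P_j$ is the orbit of the highest weight line in $\PP(V_{\lambda_j})$.

\subsection{Prior work.}
Knutson, Tao and Woodward \cite{KTW} found the minimal inequalities for the space of Hermitian triples to be nonempty. They also showed that the polytope of honeycombs from \cite{KT} gives its dimension and volume, and they noted that they had no version of their combinatorics for general quivers. For other groups, nonemptiness is governed by the folded paths of Kapovich and Millson \cite{KM}.

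The Betti numbers of $M$ can be computed by removing the unstable strata \cite{Ki}. This gives an alternating sum, made explicit for quivers in \cite{R1}. The case of $SO(3)$ is treated in \cite{HK}. For quiver moduli there are several further methods: torus localization \cite{We}, signed sums of tropical counts \cite{RSW}, and iterated wall-crossing \cite{ArB}. There is also a positive rule for the quivers belonging to rank two scattering diagrams \cite{BLM}. The rule given here is uniform in the group. It comes from a partition of $M$ itself, and involves no wall-crossing.

In type $A$, rationality of $M$ is a case of a theorem of Schofield \cite{S}. For any group it follows directly from a lemma of Miyata \cite{Mi} if some $\lambda_j$ is regular. We know of no earlier proof for general groups when all the weights are singular.

We borrow three ideas. Kapovich, Leeb and Millson \cite{KLM} construct polygons in a building as fixed points of a composition of pushes towards flags. Hamada and Hirai \cite{HH} use cyclically repeated proximal maps in an algorithm for noncommutative rank. Deodhar \cite{D} decomposes spaces of galleries, and Mellit \cite{Me} applies such decompositions to character varieties. Our main observation is that for generic weights the fixed polygon is {\em unique}, and carries a {\em unique} closed chain of chambers. It can therefore be used to parametrize $M$.

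\subsection{Billiards.}\label{ss:billiards}
A {\dfn billiard} is a choice of vectors $s_j\in W\lambda_j$ and points $x_0,x_1,\ldots,x_m=x_0$ of $C$ such that
$$ x_{j-1}+s_j\in Wx_j\qquad (j=1,\ldots,m). $$
So a ball sent from $x_{j-1}$ with velocity $s_j$, and bouncing off the walls of $C$, is at $x_j$ one unit of time later. Let $u_j$ be the shortest element of $W$ with $x_{j-1}+s_j=u_jx_j$. Choose a reduced word for each $u_j$. The concatenation $t_1t_2\cdots t_\ell$ of these words is the {\dfn bounce word}.

A {\dfn walk} on the billiard is a sequence $1=v_0,v_1,\ldots,v_\ell=1$ in $W$ such that, for each $i$, either
\begin{enumerate}
\item $v_i=v_{i-1}t_i$, or
\item $v_i=v_{i-1}$ and $v_{i-1}t_i$ is shorter than $v_{i-1}$.
\end{enumerate}
A step of the second kind is a {\dfn pause}. For a pair $\gamma$ consisting of a billiard and a walk on it, put
$$ b(\gamma)=\#\{\text{pauses}\},\qquad
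a(\gamma)=\sum_{j=1}^m\#\{\alpha>0:\langle\alpha,s_j\rangle<0\}-\frac{\ell+b(\gamma)}2 . $$
Call $\gamma$ a {\dfn tree} if $b(\gamma)=r$.

\begin{Theorem}\label{thm:count}
For generic weights there are finitely many pairs $\gamma$, and each has $b(\gamma)\geq r$. The odd Betti numbers of $M$ vanish, and
$$ \sum_i \dim H^{2i}(M;{\mathbb Q})\,q^i=\sum_\gamma q^{a(\gamma)-N}(q-1)^{b(\gamma)-r}. $$
In particular, the Euler characteristic of $M$ is the number of trees.
\end{Theorem}

A projective variety of dimension $d$ has nonzero cohomology in each of the degrees $0,2,\ldots,2d$. So we have

\begin{Corollary}
For generic weights, a zero-sum tuple exists if and only if there is a tree. It exists and is unique up to conjugation if and only if there is exactly one tree.
\end{Corollary}

\begin{Theorem}\label{thm:rational}
For generic weights, $M$ is empty or a rational variety.
\end{Theorem}

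As an example take equilateral pentagons in $\R^3$. Here $C=[0,\infty)$, $r=N=1$, and $s_j=\pm1$. The points of a billiard must lie in $\frac12+{\mathbb Z}$. If all five signs are negative, there are five bounces and three walks, which contribute $(q-1)^2+2q$. If exactly one sign is positive, there are three bounces and one walk, which contributes $q$. No other billiard has a walk. The total is $q^2+5q+1$, with seven trees, as it should be for the quintic del Pezzo surface.

\subsection{Organization of this paper.}
In section \ref{sec:push} we replace the flag varieties by arbitrary spherical varieties, and let each of their points act on the building of $G$. In section \ref{sec:polygon} we show that a stable tuple fixes exactly one polygon. In section \ref{sec:frame} we attach a canonical chain of chambers to this polygon. In section \ref{sec:count} we count the tuples with given combinatorics and prove theorem \ref{thm:general}, which contains theorems \ref{thm:count} and \ref{thm:rational}. The last section treats quivers.

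Two larger questions are not settled here. Our partition of $M$ is only shown to be constructible, and its pieces need not be affine spaces. So we do not obtain the cell decomposition of quiver moduli conjectured by Reineke \cite{R2}. We also prove no new case of the saturation conjecture for simply laced groups, whose type $D$ case was recently established in \cite{OA}.

\section{Spherical varieties give pushes on the building}\label{sec:push}

From now on $G$ is any connected complex reductive group, with $T,B,W,\apt,C,r,N$ as before. Here $r=\dim T$.

\subsection{The building.}
Let $\Bd$ be the vectorial building of $G$. Its points are the real cocharacters of $G$, two being identified when they define the same filtration on every representation. We use the following standard facts; see \cite{AB,KLM}.

Each maximal torus gives an {\dfn apartment}, identified with $\apt$ up to $W$. The root hyperplanes cut the apartments into {\dfn facets}, and the maximal facets are the {\dfn chambers}. The chambers are the points of $G/B$. (A chamber is said to contain the points of its closure.) Any two facets lie in a common apartment. The Euclidean metrics on the apartments make $\Bd$ a complete $\mathrm{CAT}(0)$ space, on which $G$ acts by isometries. Put $|x|=d(0,x)$.

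Each $x\in\Bd$ is conjugate to a unique $\bar x\in C$, its {\dfn type}, and $x\mapsto\bar x$ is $1$-Lipschitz. Chambers $c,c'$ are in {\dfn position} $u\in W$ if the pair $(c,c')$ is conjugate to $(C,uC)$.

\subsection{Stability.}
For $j=1,\ldots,m$ let $V_j$ and $A_j$ be representations of $G$. Let
$$ X_j\subset\PP(V_j)\times A_j $$
be an irreducible, closed, $G$-stable subvariety with finitely many $B$-orbits. Put $X=X_1\times\cdots\times X_m$. We call $X_j$ a {\dfn flag factor} if $A_j=0$ and $X_j$ is the orbit of the highest weight line in $V_j=V_{\lambda_j}$. It is a {\dfn full flag factor} if $\lambda_j$ is also regular.

Let $p=([v],a)\in X_j$. On the apartment of a maximal torus define
$$ g_p(y)=\min_{\chi}\langle\chi,y\rangle,\qquad
   h_p(y)=\min\big(0,\ \min_{\psi}\langle\psi,y\rangle\big), $$
where $\chi$ runs over the weights occurring in $v$, and $\psi$ over those occurring in $a$. These numbers depend only on the filtrations defined by $y$. So $g_p$ and $h_p$ are functions on $\Bd$. They are concave and Lipschitz, since every geodesic segment lies in an apartment.

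Put $f_p=g_p$ where $h_p=0$, and $f_p=-\infty$ elsewhere. Then $f_p$ is concave, upper semicontinuous and positively homogeneous. On each apartment,
$$ f_p(y)=\inf_{\chi\in\Pi(p)}\langle\chi,y\rangle,\qquad
\Pi(p)=\operatorname{conv}\{\chi\}+\operatorname{cone}\{\psi\}. $$

By the Hilbert--Mumford criterion \cite{MFK,Kg}, a point $p=(p_1,\ldots,p_m)$ of $X$ is semistable if and only if $\sum_j f_{p_j}\leq0$ on $\Bd$. It is stable if and only if this inequality is strict away from $0$. Stable points have finite stabilizers, and the stable locus $X^s$ has a geometric quotient $M=X^s/G$.

Let ${\mathcal P}_j$ be the set of nonempty faces of the polyhedra $\Pi(p)\subset\apt$, for $p\in X_j$. It is finite and $W$-stable. Call $X$ {\dfn generic} if, for all $\Pi_j\in{\mathcal P}_j$ and every set $R$ of roots, the affine subspace
\begin{equation}\label{eq:generic}
\operatorname{aff}(\Pi_1+\cdots+\Pi_m)+\operatorname{span}R
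\end{equation}
either misses $0$ or is all of $\apt$. For a flag factor, the members of ${\mathcal P}_j$ have vertices in $W\lambda_j$ and edges parallel to roots \cite{GS}. So for products of flag factors this agrees with the definition in the introduction.

{\em We assume from now on that $X$ is generic.}

\begin{Lemma}\label{lem:stable}
Every semistable point of $X$ is stable.
\end{Lemma}

\begin{proof}
Suppose that $p$ is semistable and that $\sum f_{p_j}(y)=0$ for some $y\neq0$. Work in an apartment containing $y$. Semistability gives $0\in\sum\Pi(p_j)$. The face of this sum on which $\langle\cdot,y\rangle$ is least contains $0$ and lies in $y^\perp$. It is a sum of faces of the $\Pi(p_j)$, which contradicts genericity.
\end{proof}

\subsection{Pushes.}
For $p\in X_j$ and $x\in\Bd$, define the {\dfn push} $\varphi_p(x)$ to be the point $y$ that maximizes
$$ f_p(y)-\tfrac12\,d(x,y)^2. $$
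This is the proximal map of the convex function $-f_p$. In a complete $\mathrm{CAT}(0)$ space the maximizer exists and is unique, and $\varphi_p$ is $1$-Lipschitz \cite[\S2.2]{Ba}. By uniqueness, $\varphi_{gp}(gx)=g\varphi_p(x)$ for $g\in G$.

\begin{Lemma}\label{lem:push}
Let $y=\varphi_p(x)$.
\begin{enumerate}
\item For all $z\in\Bd$ we have $f_p(z)\leq f_p(y)+\frac12d(x,z)^2-\frac12d(y,z)^2$.
\item In any apartment containing $x$ and $y$, the vector $\chi=y-x$ lies in $\Pi(p)$ and satisfies $\langle\chi,y\rangle=f_p(y)$. In particular,
$$ 2f_p(y)=|y|^2-|x|^2+d(x,y)^2. $$
\item Suppose that $X_j$ is a flag factor. Choose an apartment containing $x$ whose torus fixes $p$, and let $s\in W\lambda_j$ be the weight of $p$. Then $y=x+s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $F$ be the function being maximized. Concavity of $f_p$ and the $\mathrm{CAT}(0)$ inequality along the geodesic from $y$ to $z$ give $F(y)\geq F(z)+\frac12d(y,z)^2$. The claim follows.

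2. The point $y$ also maximizes $F$ on the apartment. So $y-x$ is a supergradient at $y$ of the function $\inf_{\chi\in\Pi(p)}\langle\chi,\cdot\rangle$. The supergradients are the points of $\Pi(p)$ at which the infimum is attained.

3. Such an apartment exists by the Bruhat decomposition. The function $f_p$ is $|s|$-Lipschitz, so
$$ F(z)\leq f_p(x)+|s|\,d(x,z)-\tfrac12d(x,z)^2\leq f_p(x)+\tfrac12|s|^2 $$
for all $z$. Equality holds at $z=x+s$.
\end{proof}

So for flag factors the pushes are those of \cite{KLM}. In this case the vector $\chi$ of part 2 lies in $W\lambda_j$, whichever apartment is used.

\section{Stable points determine unique polygons}\label{sec:polygon}

For $p\in X$ put $\Phi_p=\varphi_{p_m}\circ\cdots\circ\varphi_{p_1}$. Given $x_0\in\Bd$, we write $x_j=\varphi_{p_j}(x_{j-1})$. If $x_m=x_0$, we call this sequence a {\dfn polygon} of $p$. For flag factors the next proposition is due to \cite{KLM}.

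\begin{Proposition}\label{prop:exist}
A point $p\in X$ has a polygon if and only if it is stable.
\end{Proposition}

\begin{proof}
Given a polygon, add up the inequalities of lemma \ref{lem:push}(1). The distances cancel, leaving $\sum f_{p_j}(z)\leq\sum f_{p_j}(x_j)$ for all $z$. A positively homogeneous function that is bounded above is nonpositive. So $p$ is semistable, and hence stable.

Conversely, let $p$ be stable. Put $g=\sum g_{p_j}$ and $h=\sum h_{p_j}\leq0$. Then $g<0$ at each nonzero point where $h=0$. On any chamber, $(g,h)$ is one of finitely many pairs of continuous homogeneous functions on $C$. By compactness there are $\kappa,\varepsilon>0$ such that
$$ g(y)+\kappa h(y)\leq-\varepsilon|y|\qquad(y\in\Bd). $$

Suppose that $|x_m|\geq|x_0|$, and put $\rho=\max_j|x_j|$. In what follows, implied constants do not depend on $x_0$. Lemma \ref{lem:push}(2) gives
$$ \sum_j d(x_{j-1},x_j)^2\leq2\sum_jf_{p_j}(x_j)\leq O(\rho). $$
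So every $x_j$ is within $O(\sqrt\rho)$ of $x_0$. Each $f_{p_j}$ is bounded above by the Lipschitz function $g_{p_j}+\kappa h_{p_j}$. Hence
$$ 0\leq\sum_jf_{p_j}(x_j)\leq g(x_0)+\kappa h(x_0)+O(\sqrt\rho)\leq-\varepsilon\rho+O(\sqrt\rho), $$
and $\rho$ is at most a constant $\rho_0$.

We have shown that $|\Phi_p(x)|\leq\max(|x|,\rho_0)$ for all $x$. So $\Phi_p$ preserves a closed ball. A $1$-Lipschitz self-map of a nonempty bounded closed convex subset of a complete $\mathrm{CAT}(0)$ space has a fixed point \cite{Kk}.
\end{proof}

The following lemma says that a generic polygon cannot slide, even if we only ask it to close up to conjugation.

\begin{Lemma}\label{lem:slide}
Let $p\in X$. There is no nonconstant geodesic $x_0(t)$ such that $\Phi_p(x_0(t))$ and $x_0(t)$ have the same type for all $t$.
\end{Lemma}

\begin{proof}
Suppose that there is one. Shrink the interval of $t$ so that $x_0(t)$ stays in one chamber $c_0$. Then
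$$ |\bar x_m(t)-\bar x_m(t')|\leq d(x_m(t),x_m(t'))\leq\cdots\leq d(x_0(t),x_0(t'))=|\bar x_0(t)-\bar x_0(t')|. $$
The two ends are equal. So all the $x_j(t)$ are geodesics of the same speed. Shrink again, so that each $x_j(t)$ stays in one chamber $c_j$.

For each $j$ take an apartment containing $c_{j-1}$ and $c_j$, with coordinates in which these are $C$ and $u_jC$. Put
$$ \chi_j(t)=u_j\bar x_j(t)-\bar x_{j-1}(t). $$
Let $\Delta$ denote the change between two values of $t$. By lemma \ref{lem:push}(2), $\chi_j(t)$ minimizes $\langle\cdot,x_j(t)\rangle$ on $\Pi(p_j)$. So $\langle\Delta\chi_j,\Delta x_j\rangle\leq0$, and
$$ |\Delta x_{j-1}|^2=|\Delta x_j-\Delta\chi_j|^2\geq|\Delta x_j|^2+|\Delta\chi_j|^2. $$
As the speeds agree, $\chi_j$ is constant. Let $\Pi_j$ be the smallest face of $\Pi(p_j)$ that contains it. For every $t$, the function $\langle\cdot,x_j(t)\rangle$ is constant on $\Pi_j$. So the velocity of $x_j(t)$ is perpendicular to the directions in $\Pi_j$.

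Now unfold the polygon. Put $w_j=u_1\cdots u_j$ and $w=w_m$. All the paths $w_j\bar x_j(t)$ have the same velocity $v\neq0$. This vector is perpendicular to the directions in each $w_{j-1}\Pi_j$, and $wv=v$ because $\bar x_m=\bar x_0$. Moreover,
\begin{equation}\label{eq:close}
\sum_j w_{j-1}\chi_j=(w-1)\bar x_0 .
\end{equation}
The fixed space of an element of $W$ is an intersection of root hyperplanes. Its orthogonal complement $(w-1)\apt$ is therefore spanned by roots, and is perpendicular to $v$. By \eqref{eq:close}, the affine subspace
$$ \operatorname{aff}\Big(\sum_jw_{j-1}\Pi_j\Big)+(w-1)\apt $$
contains $0$. It then lies in $v^\perp$, which contradicts genericity.
\end{proof}

\begin{Proposition}\label{prop:unique}
A stable point has exactly one polygon.
\end{Proposition}

\begin{proof}
A $1$-Lipschitz self-map of a $\mathrm{CAT}(0)$ space that fixes two points fixes the geodesic between them. Apply lemma \ref{lem:slide} and proposition \ref{prop:exist}.
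\end{proof}

\section{Polygons have unique frames}\label{sec:frame}

The vertices of a polygon may lie on walls. To apply Deodhar's decomposition we must replace them by chambers, and do so without making choices.

For facets $\sigma,\tau$, write $\sigma\leq\tau$ if $\sigma$ lies in the closure of $\tau$. The {\dfn product} $\sigma\tau$, or projection of $\tau$ to $\sigma$, is defined in any common apartment \cite{AB}. Each root has the same sign on $\sigma\tau$ as on $\sigma$, unless it vanishes on $\sigma$, in which case it has the same sign as on $\tau$. We will use three consequences of this description:
\begin{itemize}
\item $\sigma\leq\sigma\tau$, and $\tau\leq\tau'$ implies $\sigma\tau\leq\sigma\tau'$;
\item a root vanishes on $\sigma\tau$ if and only if it vanishes on both $\sigma$ and $\tau$;
\item for a chamber $c$, the product $\sigma c$ is the chamber closest to $c$ among those containing $\sigma$.
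\end{itemize}

Let $\tau_j$ be the facet of the vertex $x_j$ of a polygon, with indices read modulo $m$. A {\dfn frame} of the polygon is a sequence of chambers $c_0,\ldots,c_m=c_0$ with $c_j=\tau_jc_{j-1}$.

\begin{Proposition}\label{prop:frame}
Assume that
\begin{equation}\label{eq:hyp}
\text{every $X_j$ is a flag factor, or some $X_j$ is a full flag factor.}
\end{equation}
Then every polygon has exactly one frame.
\end{Proposition}

\begin{proof}
Put $\sigma_0=\tau_0$, and $\sigma_j=\tau_j\sigma_{j-1}$ for all $j\geq1$. Then $\sigma_0\leq\sigma_m$, and so $\sigma_j\leq\sigma_{j+m}$ for all $j$. Hence the sequence eventually has period $m$. Any frame, extended periodically, satisfies $\sigma_j\leq c_j$ for all $j$, by induction.

Discard finitely many rounds, so that $\sigma_j$ is periodic from the start. It is enough to show that the $\sigma_j$ are now chambers. They then form a frame, and there can be no other.

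The number of roots vanishing on $\sigma_j$ does not increase with $j$. By periodicity it is constant. So in an apartment containing $\sigma_{j-1}$ and $\tau_j$, the same roots vanish on $\sigma_{j-1}$ as on $\sigma_j$. These roots vanish at both $x_{j-1}$ and $x_j$. If $X_j$ is a full flag factor, then $x_j-x_{j-1}$ is regular, so there are no such roots and we are done.

Suppose instead that all the factors are flag factors. Choose any chamber $c_0\geq\sigma_0$, and put $c_j=\tau_jc_{j-1}\geq\sigma_j$. (We do not yet know that $c_m=c_0$.) Let $u_j$ be the position of $(c_{j-1},c_j)$, and put $w=u_1\cdots u_m$. Let $R_j$ be the set of positive roots vanishing on $\sigma_j$, in coordinates where $c_j=C$. This set depends only on the type of $\sigma_j$, so $R_m=R_0$.

A root that vanishes on $\sigma_j$ vanishes on $\tau_j$, and so has the same sign on $c_j$ as on $c_{j-1}$. Thus $u_jR_j=R_{j-1}$, and $wR_0=R_0$. If $R_0$ were nonempty, $w$ would fix the nonzero vector $\sum_{\alpha\in R_0}\alpha$. Then $(w-1)\apt$ would be a proper subspace spanned by roots. But equation \eqref{eq:close} holds for these chambers, with $\chi_j\in W\lambda_j$ by lemma \ref{lem:push}(3). This contradicts genericity. So $R_0$ is empty, and the $\sigma_j$ are chambers.
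\end{proof}

\section{Replacing polygons by billiards}\label{sec:count}

\subsection{Billiards in general.}
A $B$-orbit $O\subset X_j$ is the same thing as a $G$-orbit of pairs $(c,p)\in G/B\times X_j$. We say that such a pair is in {\dfn position} $O$. Being homogeneous under a connected solvable group, $O$ is isomorphic to a product of an affine space and a torus \cite{Ro}. Write $\rk O$ for the dimension of that torus.

Given $z\in C$ and a pair $(c,p)$ in position $O$, let $x$ be the point of type $z$ in $c$. Let $y=\varphi_p(x)$, let $\tau$ be its facet, and put $c'=\tau c$. By equivariance, the type of $y$ and the position of $(c,c')$ depend only on $O$ and $z$. Call them $\varphi_O(z)\in C$ and $u_O(z)\in W$. The map $\varphi_O:C\to C$ is $1$-Lipschitz.

A {\dfn billiard} for $X$ is a choice of $B$-orbits $O_j\subset X_j$ and points $z_0,\ldots,z_m=z_0$ of $C$ with $z_j=\varphi_{O_j}(z_{j-1})$. Put $u_j=u_{O_j}(z_{j-1})$. The bounce word, its length $\ell$, and the walks are defined as in subsection \ref{ss:billiards}. For a billiard with a walk having $k$ pauses, put
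$$ b(\gamma)=k+\sum_j\rk O_j,\qquad a(\gamma)=\sum_j(\dim O_j-\rk O_j)-\frac{\ell+k}2. $$
As before, $\gamma$ is a {\dfn tree} if $b(\gamma)=r$.

For a flag factor the orbits are the Schubert cells. The cell through the line of weight $s\in W\lambda_j$ has rank $0$ and dimension $\#\{\alpha>0:\langle\alpha,s\rangle<0\}$. By lemma \ref{lem:push}(3), $\varphi_O(z)$ is the dominant conjugate of $z+s$. So these definitions extend those of the introduction.

\begin{Lemma}\label{lem:finite}
There is at most one billiard with given orbits $O_1,\ldots,O_m$.
\end{Lemma}

\begin{proof}
Otherwise the $1$-Lipschitz map $\varphi_{O_m}\circ\cdots\circ\varphi_{O_1}$ fixes a segment $x_0(t)$ of $C$, and each of its factors preserves distances along the successive images of the segment.

Put $c_0=C$ and choose $p_1\in O_1$. The path $x_1(t)=\varphi_{p_1}(x_0(t))$ is a geodesic, since passing from $x_0(t)$ to $\bar x_1(t)$ preserves distances. Shrink the interval so that it stays in one facet $\tau_1$. Put $c_1=\tau_1c_0$, and choose $p_2$ with $(c_1,p_2)$ in position $O_2$. Continuing in this way, we obtain a point $p$ that contradicts lemma \ref{lem:slide}.
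\end{proof}

\subsection{The main theorem.}
Write $E(Y)$ for the Hodge--Deligne polynomial of a variety $Y$, and $q=E(\C)$. It is additive over stratifications and multiplicative in Zariski locally trivial fibrations. It is unchanged by bijective morphisms. When it is a polynomial in $q$, its value at $q=1$ is the Euler characteristic.

\begin{Theorem}\label{thm:general}
Let $X$ be generic and satisfy \eqref{eq:hyp}. Let $\gamma$ run over the finitely many pairs of a billiard and a walk on it.
\begin{enumerate}
\item There are irreducible $B$-varieties $Y_\gamma$, with $E(Y_\gamma)=q^{a(\gamma)}(q-1)^{b(\gamma)}$, and a bijective $G$-equivariant morphism
$$ \coprod_\gamma G\times_BY_\gamma\longrightarrow X^s. $$
\item Each $\gamma$ has $b(\gamma)\geq r$, and
$$ E(M)=\sum_\gamma q^{a(\gamma)-N}(q-1)^{b(\gamma)-r}. $$
In particular, $\chi(M)$ is the number of trees.
\item If $M$ is nonempty, it is rational.
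\end{enumerate}
\end{Theorem}

\begin{proof}
1. Fix a billiard. The rule $(c,p)\mapsto c'$ above, for the orbit $O_j$ and the type $z_{j-1}$, is an equivariant map of homogeneous spaces. So it is a morphism. Consider the variety of tuples $(c_0,p_1,c_1,\ldots,p_m,c_m)$ such that
\begin{itemize}
\item $(c_{j-1},p_j)$ is in position $O_j$,
\item $c_j$ is obtained from $(c_{j-1},p_j)$ by this rule, and
\item $c_m=c_0$.
\end{itemize}
For such a tuple, the points of types $z_j$ in the chambers $c_j$ form a polygon of $p$, and $(c_j)$ is a frame of it. Conversely, every framed polygon arises in this way from exactly one billiard. By propositions \ref{prop:exist}, \ref{prop:unique} and \ref{prop:frame}, the disjoint union of these varieties maps bijectively to $X^s$. Each of them has the form $G\times_BY$, where $Y$ is defined by the further condition $c_0=C$.

Forgetting the $p_j$ maps $Y$ to the variety $Z$ of chains $C=c_0,c_1,\ldots,c_m=C$ with successive positions $u_1,\ldots,u_m$. To find the fibers, consider the $B$-equivariant surjection $O_j\to Bu_jB/B$. Its fiber $F_j$ over $u_jB$ is a single orbit of the connected solvable group $S_j=B\cap u_jBu_j^{-1}$. Torsors under such groups are Zariski locally trivial. So $Y\to Z$ is Zariski locally trivial with fiber $\prod F_j$, and
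$$ E(F_j)=q^{\dim O_j-\rk O_j-\ell(u_j)}(q-1)^{\rk O_j}. $$

We decompose $Z$ following Deodhar \cite{D}. Because the word chosen for each $u_j$ is reduced, a chain in $Z$ refines uniquely to a gallery $C=e_0,e_1,\ldots,e_\ell=C$ in which $(e_{i-1},e_i)$ is in position $t_i$. Let $v_i$ be the position of $(C,e_i)$. Given $e_{i-1}$, the candidates for $e_i$ form an affine line. If $v_{i-1}t_i$ is longer than $v_{i-1}$, they all have $v_i=v_{i-1}t_i$. If it is shorter, then exactly one has $v_i=v_{i-1}t_i$, and the others have $v_i=v_{i-1}$.

So $(v_i)$ is a walk. The galleries with a given walk form a $B$-stable locally closed subset $Z_\gamma\subset Z$, which is an iterated bundle. Its fiber is $\C$ at each step up, a point at each step down, and $\C^*$ at each pause. The condition $e_\ell=C$ is automatic, since $v_\ell=1$. There are as many steps up as down, so
$$ E(Z_\gamma)=q^{(\ell-k)/2}(q-1)^k. $$
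Let $Y_\gamma$ be the preimage of $Z_\gamma$ in $Y$. Multiplying, and using $\sum\ell(u_j)=\ell$, gives the stated value of $E(Y_\gamma)$.

2. The torus $T$ acts on $Y_\gamma$ with finite stabilizers, because it does so on $X^s$. So $Y_\gamma$ can be stratified by principal bundles under tori of dimension $r$. Hence $(q-1)^r$ divides $E(Y_\gamma)$, and $b(\gamma)\geq r$.

Since $G$ is connected, the stack $[X^s/G]$ has Hodge--Deligne polynomial $E(X^s)/E(G)$. Its stabilizers are finite, so it has the same rational cohomology with compact supports as its coarse space $M$. By part 1,
$$ E(M)=\frac{E(G/B)}{E(G)}\sum_\gamma E(Y_\gamma)=\frac1{q^N(q-1)^r}\sum_\gamma E(Y_\gamma). $$
At $q=1$ each tree contributes $1$, and all other terms vanish.

3. As $X^s$ is irreducible, some $G\times_BY_\gamma$ has dense image in it. This map is injective, and therefore birational. So $\C(M)=\C(X)^G=\C(Y_\gamma)^B$.

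We use Miyata's lemma \cite{Mi}: if a group $\Gamma$ acts by automorphisms on a polynomial ring $L[\zeta]$ over a field $L$, preserving $L$, then $L(\zeta)^\Gamma=L^\Gamma(\eta)$ for some invariant polynomial $\eta$, possibly constant.

We claim that $Y_\gamma$ is the top of a $B$-equivariant tower over a point, in which the generic fiber of each map is a point, ${\mathbb A}^1$, or ${\mathbb A}^1\setminus0$ over the function field of its base. For $Z_\gamma$ the tower was given above. Write $F_j=S/S'$, with $S=S_j$. Choose connected normal subgroups $1=S^0\subset S^1\subset\cdots\subset S^n=S$ with one-dimensional quotients. The maps
$$ S/S^{i-1}S'\longrightarrow S/S^iS' $$
are $S$-equivariant, and their fibers are the orbits of $S^i/S^{i-1}\cong\C$ or $\C^*$. They have rational sections \cite{Ro}, so their generic fibers have the required form. The associated bundles over $Z_\gamma$, taken for one $j$ after another, complete the tower.

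At a step with a one-dimensional fiber, $B$ acts on $L[\zeta]$ or on $L[\zeta,\zeta^{-1}]$, preserving the function field $L$ of the base. In the second case the connected group $B$ cannot exchange the two ends of the fiber, so it again preserves $L[\zeta]$. Applying Miyata's lemma at each step shows that $\C(Y_\gamma)^B$ is purely transcendental over $\C$.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:count} and \ref{thm:rational}]
Take $X=\prod G/P_j$. By lemma \ref{lem:stable}, $X^s/G$ is the space $M$ of the introduction. It is projective with finite quotient singularities, so its rational cohomology is pure. Thus $E(M)$ determines its Hodge numbers. By theorem \ref{thm:general}(2), all its cohomology has type $(i,i)$, with the stated dimensions. Theorem \ref{thm:general}(3) gives rationality.
\end{proof}

\section{General quivers}

Let $Q$ be a quiver without loops; longer oriented cycles are allowed. Let $\beta$ be a dimension vector and $\theta$ an integral weight. Assume that $\theta(\beta)=0$, and that $\theta(\beta')\neq0$ for all dimension vectors $0<\beta'<\beta$. Let $M^\theta(Q,\beta)$ be King's moduli space \cite{Kg}. This is the quotient by $G=\big(\prod_iGL_{\beta_i}\big)/\C^*$ of
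$$ X'=\PP(\C_\theta)\times\prod_{i\to j}\operatorname{Hom}(\C^{\beta_i},\C^{\beta_j}). $$
The first factor is a point, and serves only to record the character. We write $\theta$ also for the corresponding vector in $\apt$.

The space $\apt$ has one coordinate for each basis vector of $\bigoplus_i\C^{\beta_i}$, with the coordinates summing to zero. The roots, and the weights of the arrows, are all of the form $\epsilon_t-\epsilon_s$. So each subspace \eqref{eq:generic} is $\theta$ plus the span of the edges of a graph on the basis vectors. If it contains $0$, then $\theta$ vanishes on the dimension vector of each component of the graph. The graph must then be connected, and the subspace is all of $\apt$. Thus $X'$ is generic.

Put $X=X'\times G/B$, and give the new factor a regular weight $\lambda$. Replace $\theta$ by a large positive multiple, so that $\lambda$ is small in comparison. There are only finitely many subspaces \eqref{eq:generic} and finitely many sums of the polyhedra $\Pi(p)$. So $X$ is again generic, and $X^s=(X')^s\times G/B$. The group $G$ acts freely on $(X')^s$, so $X^s/G$ is a $G/B$-bundle over $M^\theta(Q,\beta)$.

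The moves of a billiard are now as follows.
\begin{itemize}
\item The first factor adds $\theta$.
\item For an arrow $i\to j$, the $B$-orbits are indexed by partial matchings between the bases of $\C^{\beta_i}$ and $\C^{\beta_j}$. The rank of an orbit is the size of its matching. For each matched pair $s\mapsto t$ with $z_s>z_t$, the move replaces $z_s$ and $z_t$ by their average.
\item The last factor adds an element of $W\lambda$.
\end{itemize}
After each move, the coordinates at each vertex of $Q$ are sorted, and $u_j$ is the shortest permutation needed.

Only the second move needs proof. Let $p$ be the partial permutation matrix of the matching, and $S$ the identity component of its stabilizer in $T$. As $i\neq j$, no root is trivial on $S$. So the fixed set of $S$ in $\Bd$ is the standard apartment, and by equivariance $\varphi_p$ preserves this apartment. There it is the orthogonal projection onto the cone $\{z_t\geq z_s\text{ for all matched pairs}\}$, which is the averaging described.

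Theorem \ref{thm:general} now gives

\begin{Theorem}\label{thm:quiver}
With these billiards,
$$ E\big(M^\theta(Q,\beta)\big)\prod_i[\beta_i]_q!=\sum_\gamma q^{a(\gamma)-N}(q-1)^{b(\gamma)-r}, $$
where $[n]_q!=\prod_{k=1}^n(1+q+\cdots+q^{k-1})$, $N=\sum_i\binom{\beta_i}2$ and $r=\sum_i\beta_i-1$. In particular, a $\theta$-stable representation of dimension $\beta$ exists if and only if some billiard has a walk, and the number of trees is
$$ \chi\big(M^\theta(Q,\beta)\big)\prod_i\beta_i!\,. $$
\end{Theorem}

\end{document}
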